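\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}\newcommand{\WW}{\mathbb W}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cV}{\mathcal V}
\newcommand{\glg}{\mathfrak g}\newcommand{\glu}{\mathfrak u}\newcommand{\glz}{\mathfrak z}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
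\DeclareMathOperator{\End}{End}\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\title{Dimensional reduction for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul and Garc\'ia-Prada related the vortex equations of the quiver of a parabolic subgroup $P\subset G$, over a compact K\"ahler manifold $X$, to a deformation of the Hermitian--Einstein equation over $X\times G/P$. We remove both the deformation and the restriction on the quiver. For every flag manifold $G/P$ other than the projective line, and every finite quiver without oriented cycles, we embed the category of quiver bundles on $X$ in the category of equivariant bundles on $X\times G/P$. Under this embedding, stability becomes Mumford--Takemoto stability, and the vortex equations are solvable exactly when the ordinary Hermitian--Einstein equation is. The construction is independent of $X$ and of the ranks. It is possible if and only if the differences of the normalised stability parameters span a rational vector space of dimension at most $b_2(G/P)$. The same holds for all finite quivers once the rank is bounded. Neither this bound nor the exclusion of the projective line can be dropped.
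\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold and let $Q$ be a quiver. A $Q$-bundle on $X$ consists of holomorphic bundles $\cE_v$, one for each vertex, and morphisms $\phi_a$, one for each arrow. Given positive integers $n_v$ and real numbers $\tau_v$, the \emph{quiver vortex equations} for hermitian metrics $k_v$ on the $\cE_v$ are
$$
n_v\sqrt{-1}\Lambda F_{k_v}+\sum_{ha=v}\phi_a\phi_a^*-\sum_{ta=v}\phi_a^*\phi_a=\tau_v .
$$
For the quiver with one arrow and $n_v=1$, Garc\'ia-Prada and Bradlow \cite{G2,BG} obtained these equations by \emph{dimensional reduction} of the Hermitian--Einstein equation on $X\times\PP^1$. The single parameter is encoded in the area of $\PP^1$, and the existence of solutions is governed by Mumford--Takemoto stability on the product, through the theorem of Donaldson, Uhlenbeck and Yau \cite{D,UY}.

\'Alvarez-C\'onsul and Garc\'ia-Prada extended this to chains \cite{AG1}, and then to an arbitrary flag manifold $Y=G/P$ \cite{AG2}. Their main result \cite[Theorems 4.13, 4.21 and 4.24]{AG2} has two restrictions. The quiver, its relations and the integers $n_v$ are dictated by $P$. Moreover, the equation on $X\times Y$ has to be \emph{deformed}, along a filtration of the bundle, to make room for the parameters $\tau_v$. In \cite{AG3} they proved the Hitchin--Kobayashi correspondence for arbitrary quivers by direct analysis on $X$, with no bundle on a larger manifold. Later work on dimensional reduction treats fibrations \cite{BGK}, principal bundles \cite{ABG} and other equations \cite{AGG,CZ}. To our knowledge, the quiver is always the one that the fibre prescribes.

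In this paper we show that both restrictions disappear if one lets each $\cE_v$ occur many times in the equivariant bundle. Let $Y\neq\PP^1$ be any flag manifold, and suppose that $Q$ is finite and has no oriented cycles. We construct a K\"ahler form on $Y$ and an exact, fully faithful functor $\Phi$ from $Q$-bundles on $X$ to equivariant bundles on $X\times Y$. A $Q$-bundle $\cR$ is stable, semistable or polystable if and only if $\Phi(\cR)$ is so in the sense of Mumford--Takemoto, where all subsheaves are tested, invariant or not. Hence $\cR$ solves the vortex equations if and only if $\Phi(\cR)$ has an ordinary Hermitian--Einstein metric.

There is one condition, and it is necessary: the differences $\tau_v/n_v-\tau_w/n_w$ must span a $\QQ$-vector space of dimension at most $b_2(Y)$. Thus $\PP^2$ alone serves for all these quivers and all rational parameters, and products of projective lines serve for all real parameters. Oriented cycles are allowed when the rank is bounded. The precise statement is Theorem \ref{thm:main}, in Section \ref{sec:statement}. It uses the correspondence of \cite{AG3} as an input, and it does not cover the twisted quivers considered there.

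Section \ref{sec:hom} concerns the fibre $Y$. We find a multiplicity-free representation of $P$ into which configurations of subspaces can be inserted, and we bound the degree of a subrepresentation in terms of its failure to be invariant. Encoding operators by their graphs is a classical device of Gelfand--Ponomarev and Brenner; see \cite{Kr} for the resulting embeddings of categories. The quiver description of homogeneous bundles goes back to \cite{BK}. Their stability and moduli are studied in \cite{OR}, and large families on projective spaces are built from wild subquivers in \cite{HM}. What we add is exact control of slopes, uniformly in the rank and in $X$.

In Section \ref{sec:functor} we define $\Phi$ and adjust the multiplicities so that they reproduce $n$ and $\tau$. In Section \ref{sec:proof} we prove that $\Phi$ preserves stability. The analytic ingredient is a bound for the operator norms of the $\phi_a$ which depends neither on the ranks nor on $X$. The last section shows that the hypotheses are necessary, and gives examples.

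\section{Quiver bundles and reduction functors}\label{sec:statement}

In this section we fix notation, recall the results that we use, and state the main theorem.

\subsection{Preliminaries and notation}

Throughout, $X$ is a compact connected K\"ahler manifold, possibly a point. As in \cite{AG2}, the degree of a bundle is the mean value of $\tr(\sqrt{-1}\Lambda F)$. With this normalisation slopes add under exterior tensor products.

\subsubsection{Flag manifolds}
Let $G$ be a simply connected semisimple complex group, with maximal compact subgroup $K$. Let $P=L\ltimes U$ be a parabolic subgroup containing the negative Borel subgroup, and let $Y=G/P$. We assume, without changing $Y$, that $P$ contains no simple factor of $G$. Let $\Sigma$ be the set of simple roots that are not roots of $L$, and let $d=|\Sigma|=b_2(Y)$.

Let $\glz$ be the space of real coweights on which the roots of $L$ vanish. We identify it with $\RR^d$ by the coordinates $\langle\alpha,\zeta\rangle$, $\alpha\in\Sigma$. Put $z=(1,\dots,1)$, and call $\hgt x=\langle x,z\rangle$ the \emph{height} of a weight $x$. The roots of $\glu=\operatorname{Lie}U$ are those of negative height. We write $M_\lambda$ for the irreducible $L$-module of highest weight $\lambda$, and $\cO_\lambda=G\times_PM_\lambda$.

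The $K$-invariant K\"ahler forms on $Y$ are parametrised by the combinations $\xi=\sum_{\alpha\in\Sigma}\varepsilon_\alpha\varpi_\alpha$ of fundamental weights with all $\varepsilon_\alpha>0$. By \cite[Lemma 4.15]{AG2},
\begin{equation}\label{eq:slopeO}
\mu(\cO_\lambda)=\langle\lambda,\zeta(\xi)\rangle,\qquad
\zeta(\xi)=\sum_{\gamma}\frac{\gamma^\vee}{\langle\xi,\gamma^\vee\rangle},
\end{equation}
where $\gamma$ runs over the roots of positive height. We give $X\times Y$ the product K\"ahler form.

\subsubsection{Equivariant sheaves}\label{ss:equiv}
Restriction to a slice identifies $G$-equivariant coherent sheaves $\cF$ on $X\times Y$ with $P$-equivariant coherent sheaves on $X$. Under $L$ the latter decompose as $\bigoplus\cE_\lambda\otimes M_\lambda$, and
\begin{equation}\label{eq:degF}
\rk\cF=\sum\dim M_\lambda\rk\cE_\lambda,\qquad
\deg\cF=\sum\dim M_\lambda\bigl(\deg\cE_\lambda+\mu(\cO_\lambda)\rk\cE_\lambda\bigr)
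\end{equation}
(see \cite[\S\S 2.3 and 4.3]{AG2}). A bundle is polystable if and only if it has a Hermitian--Einstein metric \cite{D,UY}. An equivariant bundle is \emph{invariantly} (semi)stable if the slope inequality holds for its $G$-invariant subsheaves. An invariantly semistable bundle is semistable, because the Harder--Narasimhan filtration is invariant. An invariantly stable bundle has a $K$-invariant Hermitian--Einstein metric, and so is polystable (\cite{G1}; also \cite[Theorem 4.7]{AG2} for the trivial filtration).

\subsubsection{Vortex equations}
Let $Q=(Q_0,Q_1)$ be a finite quiver, with tail and head maps $t,h$. Fix positive integers $n_v$ and real numbers $\tau_v$, and put
$$
\ell_v=-\tau_v/n_v,\qquad \osc\ell=\max_{v,w}(\ell_v-\ell_w),\qquad
\rk_\QQ\tau=\dim_\QQ\operatorname{span}_\QQ\{\ell_v-\ell_w\}.
$$
A $Q$-sheaf $\cR=(\cE,\phi)$ consists of coherent sheaves $\cE_v$ and morphisms $\phi_a:\cE_{ta}\to\cE_{ha}$. We write $\phi(p)$ for the composite along a path $p$. The rank of $\cR$ is $\sum\rk\cE_v$, and its slope is
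$$
\mu(\cR)=\frac{\sum n_v(\deg\cE_v+\ell_v\rk\cE_v)}{\sum n_v\rk\cE_v}.
$$
Stability, semistability and polystability are defined from this slope as usual, by testing $Q$-subsheaves of intermediate rank. For metrics $k=(k_v)$ on a $Q$-bundle, put
\begin{equation}\label{eq:vortex}
\Xi_v=\sum_{ha=v}\phi_a\phi_a^*-\sum_{ta=v}\phi_a^*\phi_a,\qquad
\mathsf E_v(k)=\sqrt{-1}\Lambda F_{k_v}+\ell_v-\mu(\cR)+\frac{\Xi_v}{n_v}.
\end{equation}
The vortex equations are $\mathsf E_v(k)=0$. Adding a constant to all the $\ell_v$ changes neither these equations nor stability. For the constant that makes $\mu(\cR)=0$, they are the equations of the Introduction. We write $\|\cdot\|$ for the operator norm, and use the following two results.
\begin{enumerate}
\item[(V1)] A $Q$-bundle is polystable if and only if it has metrics with $\mathsf E_v(k)=0$ for all $v$ \cite[Theorem 3.1]{AG3}.
\item[(V2)] For each $\varepsilon>0$, a semistable $Q$-bundle has metrics with $\sup_X\|\mathsf E_v(k)\|\le\varepsilon$ for all $v$ \cite{CCSZ}.
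\end{enumerate}
The second is needed only to show that $\Phi(\cR)$ is semistable when $\cR$ is semistable but not polystable.

\subsection{Statement of the main result}

Suppose given finite-dimensional $L$-modules $H_v$, and $L$-maps $\eta_p:\glu\otimes H_{tp}\to H_{hp}$ indexed by finitely many paths $p$, possibly trivial. Suppose that, for every $Q$-sheaf $\cR$ on every $X$, the map $\sum_p\phi(p)\otimes\eta_p$ makes $\bigoplus_v\cE_v\otimes H_v$ a $P$-equivariant sheaf. We denote the corresponding $G$-equivariant sheaf on $X\times Y$ by $\Phi(\cR)$, and call $\Phi$ a \emph{kernel functor}. It is exact, and it preserves local freeness and torsion-freeness.

\begin{definition}\label{def:red}
Let $\cC$ be a class of $Q$-bundles, over varying $X$. A \emph{reduction of $\cC$ along $Y$} consists of a kernel functor $\Phi$ and a $K$-invariant K\"ahler form on $Y$, both independent of $X$, with the following properties for every $X$.
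\begin{enumerate}
\item[(a)] $\Phi$ is fully faithful from $Q$-sheaves on $X$ to $G$-equivariant sheaves on $X\times Y$.
\item[(b)] A $Q$-bundle $\cR\in\cC$ is stable (resp.\ semistable, polystable) if and only if the holomorphic bundle $\Phi(\cR)$ is Mumford--Takemoto stable (resp.\ semistable, polystable).
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $Y\neq\PP^1$ be a flag manifold of positive dimension, let $(Q,n,\tau)$ be as above, and let $s\ge2$. Let $\cC$ be either of the following classes:
\begin{enumerate}
\item[(i)] the $Q$-bundles with $\phi(p)=0$ for all paths $p$ of length greater than $s$;
\item[(ii)] the $Q$-bundles of rank at most $s$.
\end{enumerate}
Then $\cC$ has a reduction along $Y$ if and only if $\rk_\QQ\tau\le b_2(Y)$.
\end{theorem}

If $Q$ has no oriented cycles and $s$ is large, class (i) contains all $Q$-bundles.

\begin{corollary}\label{cor:HK}
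For such a reduction and $\cR\in\cC$, the following are equivalent: $\cR$ solves the vortex equations; $\cR$ is polystable; $\Phi(\cR)$ has a Hermitian--Einstein metric; $\Phi(\cR)$ has a $K$-invariant Hermitian--Einstein metric. Two stable members of $\cC$ are isomorphic if and only if their images are isomorphic as holomorphic bundles.
\end{corollary}

\begin{proof}
The equivalences follow from (V1) and \S\ref{ss:equiv}. The morphisms between two isomorphic stable bundles form a line, on which the semisimple group $G$ acts trivially. So the last assertion follows from full faithfulness.
\end{proof}

\section{Homogeneous bundles and subspace configurations}\label{sec:hom}

This section takes place on the fibre $Y\neq\PP^1$. In \S\S\ref{ss:thin} and \ref{ss:ribbon} we construct a multiplicity-free $P$-module supported on a long zigzag with small boxes attached. In \S\ref{ss:conf} we insert configurations of subspaces into it and prove the basic inequality.

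\subsection{Multiplicity-free representations of $P$}\label{ss:thin}

We define a lattice $\mathsf L$ of weights, and a basis $e_1,e_2,\dots$ of $\mathsf L\otimes\QQ$, as follows.

If $d\ge2$, the $e_i$ are the negatives of the roots in $\Sigma$, and $\mathsf L=\bigoplus\ZZ e_i$. In this case put $\sigma=1$.

If $d=1$, then $G$ is simple of rank at least two. Let $\Sigma=\{\alpha\}$, choose an adjacent simple root $\alpha'$, and put
$$
\sigma=-\langle\alpha,\alpha'^\vee\rangle,\qquad
\mathsf L=\ZZ\alpha\oplus\ZZ\alpha',\qquad e_1=-\alpha,\qquad e_2=-\alpha-\sigma\alpha'.
$$

A \emph{step} is a root of height $-1$ lying in $\mathsf L$. For $d\geq 2$ the steps are the $e_i$. For $d=1$ they are the vectors $(1-j/\sigma)e_1+(j/\sigma)e_2$, $0\le j\le\sigma$. Coordinates on $\mathsf L$ refer to the basis $e_i$. We say that $x$ \emph{precedes} $x'$ if $x'-x$ has non-negative coordinates. A subset of $\mathsf L$ is \emph{convex} if it contains every lattice point lying between two of its points in this order. We say that $\lambda$ is \emph{large} if it is a sufficiently large multiple of the sum of the fundamental weights.

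\begin{lemma}\label{lem:thin}
Let $\Pi\subset\mathsf L$ be finite and convex, and let $\lambda$ be large. There is a $P$-module $\cM$, equal to $\bigoplus_{x\in\Pi}M_{\lambda+x}$ as an $L$-module, in which the component $\glu\otimes M_{\lambda+x}\to M_{\lambda+x'}$ of the action is non-zero exactly when $x'-x$ is a step.
\end{lemma}

\begin{proof}
Let $P'\subset P$ be the negative Borel subgroup if $d\ge2$, and the minimal parabolic subgroup attached to $\alpha'$ if $d=1$. Let $L'$ be its Levi subgroup. A step is not a sum of two roots of the nilradical of $P'$. So the root spaces of the steps form an abelian, $L'$-equivariant quotient $\mathfrak a$ of this nilradical. We first construct a module $\cN=\bigoplus_{x\in\Pi}N_{\lambda+x}$ over $L'\ltimes\mathfrak a$ with the analogous property. Here $N_\mu$ is the irreducible $L'$-module of highest weight $\mu$.

If $d\ge2$, let the root vector of $e_i$ send a generator of $N_{\lambda+x}$ to that of $N_{\lambda+x+e_i}$, or to zero if $x+e_i\notin\Pi$. These operators commute by convexity.

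If $d=1$, consider the polynomials in $u_1,u_2,v_1,v_2$ which are homogeneous of degree $m$ in $v$. They form a multiplicity-free $GL_2$-module, with highest weight vectors
$$
w_{ij}=u_1^iv_1^{m-j}(u_1v_2-u_2v_1)^j,\qquad i\ge0,\quad 0\le j\le m,
$$
of weights $(m+i,j)$. Multiplication by linear forms in $u$ maps the component $(i,j)$ into the sum of the components $(i+1,j)$ and $(i,j+1)$. It reaches both when $j<m$, since
$$
u_1w_{ij}=w_{i+1,j},\qquad
u_1(u_2\partial_{u_1}+v_2\partial_{v_1})w_{ij}-(i+m-j)u_2w_{ij}=(m-j)w_{i,j+1}.
$$
Identify $\mathfrak a$, as an $SL_2$-module, with the forms of degree $\sigma$ in $u$. Label the component $(i,j)$ by $x=((i-i_0)e_1+(j-j_0)e_2)/\sigma$ whenever this lies in $\mathsf L$. Choose $i_0,j_0$ so that $i,j\ge0$ on $\Pi$, and choose $m$ so that $m+i_0-j_0=\langle\lambda,\alpha'^\vee\rangle$. Then $j\le m$ on $\Pi$, because $\lambda$ is large.

Let the maximal torus of $G$ act on a vector of $GL_2$-weight $(a_1,a_2)$ in a labelled component by the weight $\lambda+((a_1-m-i_0)e_1+(a_2-j_0)e_2)/\sigma$. The labelled components then form an $L'\ltimes\mathfrak a$-module, the component $x$ being $N_{\lambda+x}$, and the non-zero components of the action are exactly the steps. By convexity, those with $x\in\Pi$ form a subquotient $\cN$.

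In both cases put $\cM=H^0(P/P',P\times_{P'}\cN)$. We have $P/P'=L/(L\cap P')$, and the unipotent radical of $L\cap P'$ acts trivially on $\cN$. So the Borel--Weil theorem gives the required decomposition under $L$. The root spaces of height at most $-2$ form an ideal of $\operatorname{Lie}P$ which kills $\cN$, and hence kills $\cM$. Therefore only steps give non-zero components. Evaluation at the base point is a $P'$-map sending $M_{\lambda+x}$ onto $N_{\lambda+x}$, so every step does give a non-zero component.
\end{proof}

\subsection{A zigzag with boxes}\label{ss:ribbon}

Fix an integer $r\ge2$, and put $A=7$ and $b=19dr(r+1)+d$. Let $I$ be a large multiple of $2A$. We define a path $T=\{x_0,\dots,x_{2I}\}$ in $\mathsf L$, starting at $x_0=Ae_1$. It alternates between \emph{ascending runs}, made of $2A$ moves by one vector $-e_j$ with $j\ge2$, and \emph{descending runs}, made of $2A$ moves by $e_1$. The first run is ascending. The height oscillates between $-A$ and $A$, and we call the points of height $-A$ \emph{valleys}.

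Mark $b$ valleys $x_i$ with $|i-I|\le I/4$. Call $d$ of them \emph{special}, and denote these by $p_1,\dots,p_d$, in order along $T$. All ascending runs use $e_2$, except that for $3\le i\le d$ one run between $p_{i-1}$ and $p_i$ uses $e_i$. This run is chosen not to start at a marked valley. For $d\ge2$, the points $p_i$ then affinely span the hyperplane of height $-A$.

To each marked valley $p$ we attach the \emph{box}
$$
B=\begin{cases}
\{p-ie_1-je_2:\ 1\le i,j\le A-1\}&\text{if }\sigma=1,\\
\{p-(e_1-\alpha')-ie_1:\ 0\le i\le 2A-2\}&\text{if }\sigma\ge2,
\end{cases}
$$
and write $p=p_B$. The boxes are translates of one another. Each has $\beta$ points, say, whose heights add up to zero. Each has a first point $q'_B$ and a last point $q_B$, and one or two steps lead from $q_B$ to $p_B$. The boxes $B_1,\dots,B_d$ at the special valleys are called special, and the others \emph{ordinary}. Let $\Pi$ be the union of $T$ and the boxes.

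Along $T$ the first coordinate does not decrease and the others do not increase. So two points of $T$ are comparable only if they lie in one run. The first two coordinates of a point of $B$ are smaller than those of $p_B$, by amounts strictly between $0$ and $2A$. It follows that no point of $T$ precedes a point of $B$, and that different boxes are incomparable. Also, the points of $T$ which follow a point of $B$ lie on the two runs through $p_B$. The lattice points in between lie in $B$ or in these runs: they are contained in a square with corner $p_B$ if $\sigma=1$, and in two adjacent rows if $\sigma\ge2$. Hence $\Pi$ is convex, and a step within $\Pi$ either stays in $T$, stays in one box, or goes from a box to $T$.

\subsection{Configurations of subspaces}\label{ss:conf}

For subspaces $Z,Z'$ of a finite-dimensional vector space, put
$$
\dist(Z,Z')=\dim(Z+Z')-\dim(Z\cap Z').
$$
This is a metric, and it bounds $|\dim Z-\dim Z'|$. For any hermitian product it also bounds the trace norm of the difference $\pi_Z-\pi_{Z'}$ of the orthogonal projections, as one sees by comparing both with $\pi_{Z\cap Z'}$.

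A \emph{configuration} consists of a finite-dimensional vector space $V$, subspaces $V^1,\dots,V^d$, and endomorphisms $g_1=0$, $g_2=1$, $g_3,\dots,g_r$ whose pairwise differences are invertible. In $V\oplus V$ let $\Gamma_0=0\oplus V$, and let $\Gamma_j$ be the graph of $g_j$. These $r+1$ subspaces are pairwise complementary. We identify $\Gamma_j$ with $V$ by the first projection, or by the second if $j=0$.

Divide the ordinary boxes into $r+1$ groups of $19dr$ boxes, numbered $0,\dots,r$, and put
\begin{equation}\label{eq:S}
S_x=\begin{cases}
V\oplus V&\text{on }T,\\
\Gamma_j&\text{on the boxes of the $j$th group},\\
V^i\oplus0&\text{on }B_i.
\end{cases}
\end{equation}
In these three cases put $\chi_x=2$, $1$ and $\frac12$, respectively. A \emph{subfamily} is a collection of subspaces $W_x\subset S_x$ with $W_x\subset W_{x'}$ whenever $x'-x$ is a step. It determines the subspace
$$
Z=\{u\in V:(u,0)\in W_{x_I}\}.
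$$
We compare $W_x$ with the subspace $Z_x$ which equals $Z\oplus Z$, $Z$ and $Z\cap V^i$ in the three cases.

For positive numbers $m_x$, $x\in\Pi$, and $\zeta\in\glz$, define
\begin{equation}\label{eq:theta}
\mu_*=\frac{\sum\chi_xm_x\langle x,\zeta\rangle}{\sum\chi_xm_x},\qquad
\theta_x=m_x(\langle x,\zeta\rangle-\mu_*),\qquad w_i=\sum_{x\in B_i}\theta_x .
\end{equation}
Thus $\sum\chi_x\theta_x=0$.

\begin{proposition}\label{prop:rigid}
Let $I$ be large enough. There are $\kappa>0$ and a neighbourhood of $(m,\zeta)=(1,z)$ on which $w_i>0$ and the following holds. Every subfamily, in every configuration, determines integers $0\le\delta\le\Delta$ such that
\begin{enumerate}
\item[(a)] $\dist(W_x,Z_x)\le5\Delta$ for all $x$, and $\dist(g_jZ,Z)\le8\delta$ for $j\ge2$;
\item[(b)] $\displaystyle\sum_x\theta_x\dim W_x\le-\kappa\Delta+\sum_iw_i\bigl(\dim(Z\cap V^i)-\tfrac12\dim Z-16\delta\bigr)$.
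\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $W=W_{x_I}$, and let $Z^j\subset V$ correspond to $W\cap\Gamma_j$, so that $Z^1=Z$. Put
$$
\delta_{jk}=\dim W-\dim Z^j-\dim Z^k\ge0,\qquad \delta=\sum_{j<k}\delta_{jk}.
$$
Summing over the pairs, and using $2\dim Z^j-\dim W=\delta_{kl}-\delta_{jk}-\delta_{jl}$ for distinct $j,k,l$, we get
\begin{equation}\label{eq:delta}
\sum_{j=0}^r\dim Z^j=\frac{r+1}2\dim W-\frac\delta r,\qquad |2\dim Z^j-\dim W|\le\delta .
\end{equation}
In particular the numbers $\dim Z^j$ differ by at most $\delta$.

The subspace $Z\oplus Z^0$ has codimension at most $\delta$ in $W$. So for $j\ge2$ the subspace $\{u\in Z^j:u\in Z,\ g_ju\in Z^0\}$ has codimension at most $\delta$ in $Z^j$, and at most $2\delta$ in $Z$. Its image under the invertible map $g_j$ has codimension at most $2\delta$ in $Z^0$. Hence $\dist(Z^j,Z)\le3\delta$ and $\dist(g_jZ,Z^0)\le4\delta$. The case $j=2$ gives $\dist(Z,Z^0)\le4\delta$. It follows that $\dist(g_jZ,Z)\le8\delta$ and $\dist(W,Z\oplus Z)\le5\delta$.

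Write $S_B$ for the value of $S_x$ on a box $B$, and put
\begin{gather*}
j_i=|\dim W_{x_{i+1}}-\dim W_{x_i}|,\qquad \Delta_B=\dim W_{q_B}-\dim W_{q'_B},\\
E_B=\dim(W_{p_B}\cap S_B)-\dim W_{q_B},\qquad
\Delta=\delta+\sum_ij_i+\sum_B(\Delta_B+E_B).
\end{gather*}
All the terms are non-negative. Consecutive subspaces along $T$ are nested. Therefore $\dist(W_x,W)\le\Delta-\delta$ on $T$, and $\dist(W_x,W\cap S_B)\le\Delta-\delta$ on $B$. This proves (a).

(b) First take $(m,\zeta)=(1,z)$. The heights on $T$ add up to $-A$. So, with $b'=b-d/2$, the weights are
$$
\theta^0_x=\hgt x+\nu,\qquad \nu=\frac{2A}{2|T|+\beta b'}<\frac A{|T|}.
$$
Put $\upsilon_i=\min(i+1,2I-i)/|T|$ and $\Delta_T=\sum\upsilon_ij_i$.

The partial sum $\sum_{k\le i}\hgt x_k$ is at most $-A$ if the edge $x_ix_{i+1}$ is ascending, and at least $0$ if it is descending. Hence $\sum_{k\le i}(\hgt x_k+A/|T|)$ is at most $-A\upsilon_i$ in the first case, and at least $A\upsilon_i$ in the second. In the first case $W_{x_i}\supset W_{x_{i+1}}$, and in the second $W_{x_i}\subset W_{x_{i+1}}$. Summation by parts gives
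$$
\sum_{x\in T}(\hgt x+A/|T|)\dim W_x\le-A\Delta_T .
$$
Now $\nu-A/|T|=-\nu\beta b'/(2|T|)$, and the mean of $\dim W_x$ over $T$ is at least $\dim W-\Delta_T$. Thus
\begin{equation}\label{eq:T}
\sum_{x\in T}\theta^0_x\dim W_x\le-A\Delta_T-\tfrac12\nu\beta b'(\dim W-\Delta_T).
\end{equation}

A box is a product of chains, and its height function is a sum of decreasing functions with mean zero on the factors. So the heights of a proper non-empty subset closed under steps add up to a negative integer. Applying this to the sets $\{x\in B:\dim W_x\ge k\}$ gives $\sum_{x\in B}\hgt x\dim W_x\le-\Delta_B$. The edges between $p_B$ and $x_I$ have $\upsilon_i\ge\frac13$, so
\begin{equation}\label{eq:B}
\sum_{x\in B}\theta^0_x\dim W_x\le-\Delta_B-\nu\beta E_B+\nu\beta\bigl(\dim(W\cap S_B)+3\Delta_T\bigr).
\end{equation}

Put $y_i=\dim(Z\cap V^i)-\frac12\dim Z$. By \eqref{eq:delta},
\begin{align*}
\sum_B\dim(W\cap S_B)-\frac{b'}2\dim W
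&=-19d\delta+\sum_i\dim(Z\cap V^i)-\frac d4\dim W\\
&\le-\delta+\sum_i(y_i-17\delta).
\end{align*}
Take $I$ so large that $|T|\ge8b\beta$, and hence $4b\beta\nu\le A/2$. Adding \eqref{eq:T} and the inequalities \eqref{eq:B}, we obtain
$$
\sum_x\theta^0_x\dim W_x\le-2\kappa\Delta+\nu\beta\sum_i(y_i-17\delta),\qquad
2\kappa=\min\Bigl(1,\nu\beta,\frac A{2|T|}\Bigr).
$$

Now let $(m,\zeta)$ vary. We have $\dim Z_x=\chi_x\dim Z$, except for an additional term $y_i$ on $B_i$. Since $\sum\chi_x(\theta_x-\theta^0_x)=0$, part (a) gives
$$
\sum_x(\theta_x-\theta_x^0)\dim W_x\le\sum_i(w_i-\nu\beta)y_i+5\Delta\sum_x|\theta_x-\theta^0_x| .
$$
So (b) holds on any neighbourhood where $5\sum|\theta_x-\theta_x^0|\le\kappa$ and $0<16w_i\le17\nu\beta$.
\end{proof}

\section{From quiver bundles to equivariant bundles}\label{sec:functor}

We now assume that $\rk_\QQ\tau\le d$, and construct the K\"ahler form and the functor. We normalise $\ell$ to vanish at one vertex, and take $r=4+d+3|Q_1|$. The choices are made in this order: the set $\Pi$, with $I$ as in Proposition \ref{prop:rigid}; the weights $\lambda$ and $\zeta$; a large integer $N$; and the multiplicities.

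\subsection{Invariant K\"ahler structures and multiplicities}\label{ss:mult}

\begin{lemma}\label{lem:kahler}
Every $\zeta\in\glz$ with positive coordinates equals $\zeta(\xi)$ for some invariant K\"ahler form on $Y$.
\end{lemma}

\begin{proof}
The vector $\zeta(\xi)$ is fixed by the Weyl group of $L$, so it lies in $\glz$. We have $\langle\varpi_\alpha,\zeta\rangle>0$ for $\alpha\in\Sigma$. Hence the function $\langle\xi,\zeta\rangle-\sum_\gamma\log\langle\xi,\gamma^\vee\rangle$, with $\gamma$ as in \eqref{eq:slopeO}, attains a minimum on the open cone $\{\varepsilon_\alpha>0\}$. At the minimum, $\zeta$ and $\zeta(\xi)$ pair equally with every $\varpi_\alpha$, $\alpha\in\Sigma$. So they coincide.
\end{proof}

For large $\lambda$ put $m_x=\dim M_{\lambda+x}/\dim M_\lambda$. By Weyl's dimension formula, $m_x\to1$ as $\lambda$ grows. For $x\in\mathsf L$ define $\bar x\in\ZZ^d$ by $\langle x,\zeta\rangle=\bar x\cdot\zeta$ for all $\zeta\in\glz$. Consider the vectors in $\QQ^{1+d}$
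$$
a_0=\sum_{x\notin B_1\cup\dots\cup B_d}\chi_xm_x(1,\bar x),\qquad
a_i=\sum_{x\in B_i}m_x(1,\bar x)\quad(1\le i\le d),
$$
and denote their first entries by $m_0,\dots,m_d$. These vectors form a basis when $m=1$. Indeed, the centres of the $B_i$ affinely span the hyperplane of height zero, while $a_0$ has total height $-2A$. So they form a basis for large $\lambda$.

Choose a $d$-dimensional $\QQ$-subspace of $\RR$ containing all the $\ell_v$. Its ordered bases are dense in $\RR^d$, so we can take one of them as a vector $\zeta$ close to $z$. Then $\ell_v=c_v\cdot\zeta$ for some $c_v\in\QQ^d$. We fix $\zeta$ and a large $\lambda$ for which Lemma \ref{lem:thin} and Proposition \ref{prop:rigid} apply. One more lower bound on $\lambda$, depending only on $G$, $P$ and $\Pi$, will be imposed in \S\ref{ss:simple}.

Write $a_0+\frac12\sum a_i=\rho_*(1,c_*)$, so that $\mu_*=c_*\cdot\zeta$. For a large integer $N$, expand $(1,c_*+c_v/N)$ in the basis $a_i$. This gives rational numbers $\rho_v$ and $f_{vi}$ with
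\begin{equation}\label{eq:tune}
a_0+\sum_if_{vi}a_i=\rho_v(1,c_*+c_v/N).
\end{equation}
As $N\to\infty$ we have $\rho_v\to\rho_*$ and $f_{vi}\to\frac12$, so we may assume $0<f_{vi}<1$. Take the first entry of \eqref{eq:tune}, and also apply to it the linear form $(m,c)\mapsto c\cdot\zeta-\mu_*m$. We obtain
\begin{equation}\label{eq:tune2}
\rho_v=m_0+\sum_if_{vi}m_i,\qquad N\sum_iw_i\bigl(f_{vi}-\tfrac12\bigr)=\rho_v\ell_v .
\end{equation}
Choose a positive integer $D$ such that all the numbers $D_v=Dn_v/\rho_v$ and $f_{vi}D_v$ are integers. Finally, give $Y$ a K\"ahler form with $\zeta(\xi)=N\zeta$.

\subsection{Definition of the functor}\label{ss:def}

The multiplicities $D_v$ are not bounded as $N$ grows. The next lemma lets us control them with a bounded number of operators.

\begin{lemma}\label{lem:cob}
Let $\mathsf P$ be an orthogonal projection of rank $q$ in $\CC^n$. There are a unitary operator $u$ and a hermitian operator $J$, with $\|J\|\le1$, such that $\mathsf P-q/n=J-uJu^{-1}$.
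\end{lemma}

\begin{proof}
In a suitable orthonormal basis $\mathsf P$ is diagonal, with entries $\lfloor(j+1)q/n\rfloor-\lfloor jq/n\rfloor$ for $j\in\ZZ/n$. Let $J$ be diagonal with entries the fractional parts of $jq/n$, and let $u$ be the cyclic shift.
\end{proof}

Choose orthogonal projections $\mathsf P_{vi}$ of rank $f_{vi}D_v$ in $\CC^{D_v}$. For each arrow $a$, choose a partial isometry $\iota_a:\CC^{D_{ta}}\to\CC^{D_{ha}}$ of rank $q_a=\min(D_{ta},D_{ha})$. Given a $Q$-sheaf $\cR=(\cE,\phi)$, put
$$
\cV=\bigoplus_v\cE_v\otimes\CC^{D_v},\qquad \mathsf P_i=\bigoplus_v1\otimes\mathsf P_{vi},\qquad \cV^i=\mathsf P_i\cV .
$$
Let $\psi_3,\dots,\psi_r$ be the following endomorphisms of $\cV$:
\begin{enumerate}
\item[(1)] the $|Q_1|$ operators $\hat\phi_a=\phi_a\otimes\iota_a$;
\item[(2)] for each $i$, the operator $\bigoplus1\otimes u_v$, where $u_v$ is given by Lemma \ref{lem:cob} for $\mathsf P_{vi}$;
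\item[(3)] for each arrow $a$, the two operators given by Lemma \ref{lem:cob} for $\iota_a^*\iota_a$ and for $\iota_a\iota_a^*$, extended by the identity on the other summands;
\item[(4)] two constant unitary operators which generate the algebra $\bigoplus_v\End\CC^{D_v}$, namely a diagonal one with distinct entries and a sum of cyclic shifts.
\end{enumerate}
Put $g_1=0$, $g_2=1$, and $g_j=3j+\psi_j$ for $j\ge3$. Formula \eqref{eq:S} now defines subsheaves $S_x\subset\cV\oplus\cV$. By \S\ref{ss:ribbon}, $S_x\subset S_{x'}$ whenever $x'-x$ is a step. Hence
$$
\bigoplus_{x\in\Pi}S_x\otimes M_{\lambda+x}\subset(\cV\oplus\cV)\otimes\cM
$$
is a $P$-invariant subsheaf. We define $\Phi(\cR)$ to be the corresponding equivariant sheaf on $X\times Y$.

\begin{proposition}\label{prop:functor}
$\Phi$ is a fully faithful kernel functor, and
\begin{equation}\label{eq:slope}
\mu(\Phi(\cR))=\mu(\cR)+N(\langle\lambda,\zeta\rangle+\mu_*).
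\end{equation}
\end{proposition}

\begin{proof}
After identifying the graphs with $\cV$, each $S_x$ is a direct sum of copies of the $\cE_v$, and the inclusions are affine in $\phi$. So $\Phi$ is a kernel functor. In $H_v$, the module $M_{\lambda+x}$ has multiplicity $f_{vi}D_v$ for $x\in B_i$, and $\chi_xD_v$ otherwise. By \eqref{eq:tune}, $H_v$ has dimension $Dn_v\dim M_\lambda$ and slope $N(\langle\lambda,\zeta\rangle+\mu_*)+\ell_v$. With \eqref{eq:degF} this gives \eqref{eq:slope}.

By Schur's lemma and Lemma \ref{lem:thin}, a morphism $\Phi(\cR)\to\Phi(\cR')$ is a family of maps $S_x\to S'_x$ compatible with the inclusions along steps. Equivalently, it is a single map $\cV\oplus\cV\to\cV'\oplus\cV'$ which respects all the subsheaves \eqref{eq:S}. Respecting $\Gamma_0,\Gamma_1,\Gamma_2$ means that the map has the form $\psi\oplus\psi$. Respecting the other graphs means that $\psi$ intertwines the $\psi_j$. By (4), $\psi=\bigoplus\psi_v\otimes1$, and by (1) the $\psi_v$ form a morphism $\cR\to\cR'$. Conversely, every such $\psi$ respects all the subsheaves.
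\end{proof}

\section{Gauge equations, stability, and dimensional reduction}\label{sec:proof}

In this section we prove the existence part of Theorem \ref{thm:main}. After an estimate on $X$, we treat invariant subsheaves in \S\ref{ss:inv} and arbitrary subsheaves in \S\ref{ss:simple}. Until \S\ref{ss:end} we fix $s\ge1$, and $\cR$ is a $Q$-bundle with $\phi(p)=0$ for all paths of length greater than $s$.

\subsection{A uniform bound for the Higgs fields}

\begin{lemma}\label{lem:sup}
There is a constant $C_0$, depending only on $Q$, $n$, $s$ and $\osc\ell$, with the following property. If $\sup_X\|\mathsf E_v(k)\|\le1$ for all $v$, then $\sup_X\|\phi_a\|^2\le C_0$ for all $a$.
\end{lemma}

\begin{proof}
Define $t_{s+1}=1$ and $t_j=|Q_1|t_{j+1}+(\osc\ell+2)\max n_v$ for $1\le j\le s$. We show that $C_0=t_1$ works. Maximise
$$
\frac{\|\phi(p)\|^2}{t_1\cdots t_j}
$$
over the points of $X$ and over the paths $p$, where $j\ge0$ is the length of $p$. It is enough to prove that the maximum is at most $1$. Suppose it is larger, so that it is attained with $1\le j\le s$. At the maximum point choose unit vectors $\xi,\eta$ with $\phi(p)\xi=\|\phi(p)\|\eta$. Then also $\phi(p)^*\eta=\|\phi(p)\|\xi$.

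Extend $\xi$, and the covector $\eta^*$ dual to $\eta$, to local holomorphic sections whose covariant derivatives vanish at the point. The function $\log|\eta^*(\phi(p)\xi)|^2-\log|\xi|^2-\log|\eta^*|^2$ has a local maximum there, and its first term is pluriharmonic. Applying $\sqrt{-1}\Lambda\partial\bar\partial$ gives
\begin{equation}\label{eq:max}
\langle\sqrt{-1}\Lambda F_{k_{tp}}\xi,\xi\rangle\le\langle\sqrt{-1}\Lambda F_{k_{hp}}\eta,\eta\rangle .
\end{equation}

Let $a$ be the first arrow of $p$, and write $\phi(p)=\phi(p')\phi_a$. Maximality gives $\|\phi(p)\|^2\ge t_j\|\phi(p')\|^2$, so $|\phi_a\xi|^2\ge t_j$. For an arrow $a'$ with head $tp$, maximality gives
$$
|\phi_{a'}^*\xi|^2=\frac{|(\phi(p)\phi_{a'})^*\eta|^2}{\|\phi(p)\|^2}\le t_{j+1}.
$$
Thus $-\langle\Xi_{tp}\xi,\xi\rangle\ge t_j-|Q_1|t_{j+1}$. Symmetrically, $\langle\Xi_{hp}\eta,\eta\rangle\ge t_j-|Q_1|t_{j+1}$. By \eqref{eq:vortex}, the left side of \eqref{eq:max} exceeds the right side by at least $2(\osc\ell+2)-\osc\ell-2>0$. This is a contradiction.
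\end{proof}

\subsection{Invariant subsheaves}\label{ss:inv}

\begin{proposition}\label{prop:inv}
The following holds for all $N$ larger than a bound independent of $X$ and $\cR$. If $\cR$ is (semi)stable, then $\cF=\Phi(\cR)$ is invariantly (semi)stable.
\end{proposition}

\begin{proof}
The letter $C$ denotes constants which may depend on $Q,n,\tau,s,\Pi,\lambda,\zeta$, but not on $N$, $D$, $X$ or $\cR$. By \eqref{eq:tune2}, $D/D_v=\rho_v/n_v\le\rho_v\le C$.

By (V1) or (V2), choose metrics with $\|\mathsf E_v(k)\|\le\varepsilon\le1$. Give $\cV$ the induced metric, and put
$$
\Theta=\bigoplus_v\bigl(\sqrt{-1}\Lambda F_{k_v}-\mu(\cR)\bigr)\otimes1 .
$$
By Lemma \ref{lem:sup} and \eqref{eq:vortex}, $\|\phi_a\|^2\le C$ and $\|\Theta\|\le C$.

Each fibre $V$ of $\cV$, with the $g_j$ and the $V^i$, is a configuration. To see this, filter $V$ by the images of the paths of length at least $0,1,2,\dots$. The operators $\hat\phi_a$ act by zero on the graded pieces, and the other $\psi_j$ act unitarily. So for $j\geq3$ and $j'\ne j$, the operator $g_j-g_{j'}$ acts on each piece as a scalar of modulus at least $3$ plus an operator of norm at most $2$. It is therefore invertible.

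An invariant subsheaf $\cF'\subset\cF$ is given by subsheaves $\cE'_x\subset S_x$, nested along steps. Outside a proper analytic subset of $X$, their fibres form a subfamily $(W_x)$. Enlarging this subset, we may assume that the integers $\delta,\Delta$ of Proposition \ref{prop:rigid} are constant outside it. They do not depend on the metrics.

Give $S_x$ the metric of $\cV\oplus\cV$, $\cV$ or $\cV^i$, using the identifications of \S\ref{ss:conf}. By the Chern--Weil formula for subsheaves \cite{UY}, the number $\deg\cE'_x-\mu(\cR)\rk\cE'_x$ is at most the mean value of $\tr(\pi_{W_x}\Theta)$. Together with \eqref{eq:degF} and \eqref{eq:slope}, this gives
\begin{equation}\label{eq:CW}
\frac{\deg\cF'-\mu(\cF)\rk\cF'}{\dim M_\lambda}\le\frac1{\Vol X}\int_X\Psi,\qquad
\Psi=\sum_x\bigl(N\theta_x\dim W_x+m_x\tr(\pi_{W_x}\Theta)\bigr).
\end{equation}
We estimate $\Psi$ pointwise. Write $\pi=\pi_Z$.

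\emph{Step 1: almost invariance.} By Proposition \ref{prop:rigid}(a), $\dim(\psi_jZ+Z)/Z\le8\delta$. For a unitary operator $u$ among the $\psi_j$, it follows that $\pi-u^{-1}\pi u$ has trace norm at most $16\delta$. Let $J$ be the operator which accompanies $u$ in Lemma \ref{lem:cob}, extended by zero in case (3). For any $O=\bigoplus O_v\otimes1$ we get
\begin{equation}\label{eq:cob}
\bigl|\tr\bigl(\pi O(J-uJu^{-1})\bigr)\bigr|=\bigl|\tr\bigl((\pi-u^{-1}\pi u)OJ\bigr)\bigr|\le16\delta\|O\| .
\end{equation}

\emph{Step 2: the boxes.} Put $O_i=Nw_i+m_i\Theta$. This operator is positive for large $N$, because $w_i>0$, and its norm is at most $Nw_i+C$. Replacing each $W_x$ by $Z_x$ in the traces in \eqref{eq:CW} costs at most $C\Delta$. So Proposition \ref{prop:rigid}(b) gives
$$
\Psi\le(C-N\kappa)\Delta+m_0\tr(\pi\Theta)
+\sum_i\Bigl(\tr(\pi_{Z\cap V^i}O_i)-\tfrac12Nw_i\dim Z-16Nw_i\delta\Bigr).
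$$
We have $\pi_{Z\cap V^i}\le\mathsf P_i\pi\mathsf P_i$, and $O_i$ is positive and commutes with $\mathsf P_i$. Writing $f_i$ for the operator equal to $f_{vi}$ on the $v$th summand, \eqref{eq:cob} yields
$$
\tr(\pi_{Z\cap V^i}O_i)\le\tr(\pi O_i\mathsf P_i)\le\tr(\pi O_if_i)+16\delta(Nw_i+C).
$$
The terms $16Nw_i\delta$ cancel. By \eqref{eq:tune2}, what remains is
\begin{equation}\label{eq:step2}
\Psi\le(C-N\kappa)\Delta+\sum_v\rho_v\tr\Bigl(\pi\bigl((\sqrt{-1}\Lambda F_{k_v}+\ell_v-\mu(\cR))\otimes1\bigr)\Bigr).
\end{equation}

\emph{Step 3: the arrows.} By \eqref{eq:vortex}, the last sum is at most
$$
C\varepsilon\rk\cV-\sum_v\frac D{D_v}\tr\bigl(\pi(\Xi_v\otimes1)\bigr).
$$
The operator $(1-\pi)\hat\phi_a\pi$ has rank at most $8\delta$. So, in terms of Hilbert--Schmidt norms,
$$
\tr\bigl(\pi[\hat\phi_a,\hat\phi_a^*]\bigr)=|\pi\hat\phi_a(1-\pi)|^2-|(1-\pi)\hat\phi_a\pi|^2\ge-8C_0\delta .
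$$
Now $[\hat\phi_a,\hat\phi_a^*]=\phi_a\phi_a^*\otimes\iota_a\iota_a^*-\phi_a^*\phi_a\otimes\iota_a^*\iota_a$. By \eqref{eq:cob}, we may replace the two projections by the scalars $q_a/D_{ha}$ and $q_a/D_{ta}$, at a total cost of $32C_0\delta$. Multiplying by $D/q_a\le C$ and summing over $a$ gives
$$
\sum_v\frac D{D_v}\tr\bigl(\pi(\Xi_v\otimes1)\bigr)\ge-C\delta .
$$

Altogether $\Psi\le(C-N\kappa)\Delta+C\varepsilon\rk\cV$. Take $N\kappa\ge C+1$, and let $\varepsilon\to0$ in \eqref{eq:CW}. We obtain
$$
\deg\cF'-\mu(\cF)\rk\cF'\le-\Delta\dim M_\lambda .
$$
This proves invariant semistability.

Suppose now that $\cR$ is stable and $0<\rk\cF'<\rk\cF$. If $\Delta>0$, then $\mu(\cF')<\mu(\cF)$. If $\Delta=0$, then $W_x=Z_x$, and $Z$ is invariant under all the $\psi_j$. By (4) and (1) in \S\ref{ss:def}, the saturated subsheaf of $\cV$ with generic fibre $Z$ is $\bigoplus\cE''_v\otimes\CC^{D_v}$, for a saturated $Q$-subsheaf $\cR''\subset\cR$. Then $\Phi(\cR'')$ is the saturation of $\cF'$. By \eqref{eq:slope}, $\mu(\cF')\le\mu(\Phi(\cR''))<\mu(\cF)$.
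\end{proof}

\subsection{Arbitrary subsheaves}\label{ss:simple}

An invariantly stable homogeneous bundle is the tensor product of a stable one with an irreducible representation of $G$ (Rohmfeld and Faini; see \cite[\S7]{OR}). The shape of $\Pi$ forces this representation to be trivial.

\begin{proposition}\label{prop:simple}
If $\lambda$ is large and $\cF=\Phi(\cR)$ is invariantly stable, then $\cF$ is stable.
\end{proposition}

\begin{proof}
By \S\ref{ss:equiv}, $\cF$ is polystable. The connected group $G$ preserves each isotypical summand, so there is only one. Thus $\cF=\WW\otimes\cF_0$, with $\cF_0$ stable and $\End\cF=\End\WW$. Since $G$ is simply connected, its action on this matrix algebra comes from a representation on $\WW$. The decomposition is then equivariant, and $\WW$ is irreducible by invariant stability. Suppose that $\WW$ is non-trivial.

The highest weights of the $L$-constituents of a fibre of $\cF$ lie in $\lambda+\Pi$, and include $\lambda+T$. The heights on $\Pi$ lie in $[-A,A]$, so the highest weight $\varpi$ of $\WW$ has height at most $2A$. Every fundamental weight has positive height, because $\Sigma$ meets every simple factor. This leaves finitely many possibilities for $\WW$, independently of $\lambda$.

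If $M_\mu$ occurs in a fibre of $\cF_0$, then $\mu+\varpi\in\lambda+\Pi$. So, for large $\lambda$, Weyl's character formula gives $\WW\otimes M_\mu=\bigoplus_\nu M_{\mu+\nu}$, where $\nu$ runs over the weights of $\WW$ with multiplicity.

Let $\glg_1$ be a simple factor of $\glg$ acting non-trivially on $\WW$, and let $\nu$ be a weight of $\WW$. We claim that the roots $\gamma$ of $\glg_1$ for which $\nu+\gamma$ is a weight span the root space of $\glg_1$. Otherwise they all vanish on a non-zero element of its Cartan subalgebra. The root vectors whose roots do not vanish on this element kill the weight space $\WW_\nu$. They generate a non-zero ideal, which must be $\glg_1$. This is impossible, since $\WW$ has no non-zero $\glg_1$-invariant vectors.

Now let $x$ be $x_A$ or $x_{3A}$, the midpoint of the first or the second run, and write $\lambda+x=\mu+\nu$. For each $\gamma$ as above we have $x+\gamma\in\Pi$. A root in $\mathsf L$ has coordinates of modulus at most $6$. Since $A=7$ and the boxes are far away, $x+\gamma$ lies on the same run as $x$. So the root space of $\glg_1$ lies both in $\RR e_2$ and in $\RR e_1$, which is absurd. Hence $\WW$ is trivial and $\cF=\cF_0$.
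\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: existence}\label{ss:end}

\subsubsection{Class (i)}\label{sss:i}
By Propositions \ref{prop:functor}, \ref{prop:inv} and \ref{prop:simple} and \S\ref{ss:equiv}, $\Phi$ is fully faithful and preserves stability and semistability. By \eqref{eq:slope} it also preserves polystability.

Conversely, if $\Phi(\cR)$ is (semi)stable, then so is $\cR$, by exactness and \eqref{eq:slope}. Suppose that $\Phi(\cR)$ is polystable and that $\cR$ is not stable. Then $\cR$ has a proper non-zero saturated subsheaf $\cR'$ of the same slope. The saturated subsheaf $\Phi(\cR')$ has the same slope as the polystable bundle $\Phi(\cR)$, so it is a direct summand. Averaging a projection onto it over $K$ gives a $G$-equivariant projection. By full faithfulness, $\cR'$ is a direct summand of $\cR$. Induction on the rank shows that $\cR$ is polystable.

\subsubsection{Class (ii)}
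Let $Q^\pm$ have vertices $v^+,v^-$ and an arrow $v^+\to v^-$ for each $v\in Q_0$, and an arrow $(ta)^+\to(ha)^-$ for each $a\in Q_1$. Put $n_{v^\pm}=n_v$ and $\ell_{v^\pm}=\ell_v\pm N'$, where
$$
N'>2s\,(\max n_v)\osc\ell .
$$
We take $N'$ to be an integer multiple of $\osc\ell$, or $1$ if $\osc\ell=0$. The new parameters then have $\QQ$-rank at most $d$. Send $\cR$ to the $Q^\pm$-sheaf $\cR^\pm$ with $\cE_{v^\pm}=\cE_v$, whose maps are the identities and the $\phi_a$. This functor is exact and fully faithful, and it preserves slopes. We claim that it preserves (semi)stability in rank at most $s$.

Let $\cR$ be semistable, and let $c$ be the largest Harder--Narasimhan slope among the $\cE_v$. Their Harder--Narasimhan subsheaves of slope $c$ form a $Q$-subsheaf, so $c+\min\ell_v\le\mu(\cR)$. Hence any collection of subsheaves $\cE'_v\subset\cE_v$ satisfies
$$
\mathsf d(\cE'):=\sum_vn_v\bigl(\deg\cE'_v+(\ell_v-\mu(\cR))\rk\cE'_v\bigr)\le s\,(\max n_v)\osc\ell .
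$$
For a subsheaf $(\cE^+,\cE^-)$ of $\cR^\pm$, the corresponding quantity is
$$
\mathsf d(\cE^+)+\mathsf d(\cE^-)-N'\sum_vn_v(\rk\cE^-_v-\rk\cE_v^+),
$$
and $\cE^+_v\subset\cE_v^-$. This is negative unless $\rk\cE_v^+=\rk\cE_v^-$ for all $v$. In that case the common saturations form a $Q$-subsheaf $\cR'$, and the quantity is at most $2\mathsf d(\cR')$. The claim follows.

The quiver $Q^\pm$ has no paths of length two, so \S\ref{sss:i} provides a reduction $\Phi$ of all $Q^\pm$-bundles. Then $\cR\mapsto\Phi(\cR^\pm)$ is a fully faithful kernel functor which shifts slopes by a constant. It preserves the three stability notions on class (ii). The converse implications follow exactly as in \S\ref{sss:i}. \qed

\section{Obstructions and examples}

We complete the proof of Theorem \ref{thm:main}, show that its other hypotheses are needed, and specialise it to the flag manifolds treated explicitly in \cite{AG2}.

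\subsection{Proof of Theorem \ref{thm:main}: necessity}\label{ss:nec}

Let $\Phi$ be a reduction. Let $\cH_v$ be the image of the simple representation at $v$, with $X$ a point. It is a non-zero homogeneous bundle on $Y$. Given $v\ne w$, take $X=\PP^1$, with its area chosen so that there are line bundles $\cE_v,\cE_w$ with $\deg\cE_v+\ell_v=\deg\cE_w+\ell_w$. With zero arrows, they form a polystable $Q$-bundle which lies in both classes. Its image $(\cE_v\boxtimes\cH_v)\oplus(\cE_w\boxtimes\cH_w)$ must be semistable, so
\begin{equation}\label{eq:nec}
\mu(\cH_v)-\mu(\cH_w)=\ell_v-\ell_w .
\end{equation}
The slopes of all bundles on $Y$ lie in the image of $H^2(Y,\QQ)$ under the degree map. Hence $\rk_\QQ\tau\le b_2(Y)$. \qed

\subsection{The projective line and oriented cycles}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] For $Y=\PP^1$, the quiver with two vertices and two parallel arrows has no fully faithful kernel functor.
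\item[(b)] Let $Q$ have vertices $v,w$, a loop at each of them, and an arrow $v\to w$. If $\ell_v>\ell_w$, the class of all $Q$-bundles has no reduction along any flag manifold.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with $X$ a point.

(a) Homogeneous bundles on $\PP^1$ are direct sums of chains of linear maps \cite{AG1}. So only finitely many isomorphism classes have a given underlying $L$-module. But $Q$ has infinitely many non-isomorphic representations of dimension $(1,1)$.

(b) Let $\cR_j$ have basis $\epsilon_1,\dots,\epsilon_{2j}$, with the first $j$ vectors at $v$ and the others at $w$. The arrows send $\epsilon_i$ to $\epsilon_{i+1}$, and $\epsilon_{2j}$ to zero. The subrepresentations are spanned by final segments of the basis, so $\cR_j$ is stable.

Suppose that $\Phi$ is a reduction. In $\Phi(\cR_j)$, consider the $P$-submodule generated by $\langle\epsilon_1,\dots,\epsilon_j\rangle\otimes H_v$. The action of $\glu$ lowers heights, so it is nilpotent of an order independent of $j$. It also involves only finitely many paths. Hence the generating subspace has bounded codimension in the submodule, and the slope of the submodule tends to $\mu(\cH_v)$ as $j\to\infty$. On the other hand, $\mu(\Phi(\cR_j))$ is independent of $j$, and is smaller than $\mu(\cH_v)$ by \eqref{eq:nec}. So $\Phi(\cR_j)$ is unstable for large $j$.
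\end{proof}

\begin{remark}
In \cite{AG2} the invariant metric on $X\times Y$ is a sum of tensor products of the $k_v$ with fixed metrics on $Y$. Corollary \ref{cor:HK} makes no such claim, and no such claim can hold in this generality. Let $Q$ be a loop and $X$ a point. The representations $\cR_t=(\CC,t)$, $t\in\CC$, all solve the vortex equation with the same metric. Suppose that one invariant metric were Hermitian--Einstein on all the $\Phi(\cR_t)$. Take the traces of equations (4.14) of \cite{AG2} for these bundles, multiply by the heights of the vertices, and add. The result says that a positive combination of the squared norms of the components of the action of $\glu$ is independent of $t$. These components are polynomials in $t$, so they are constant. This contradicts full faithfulness.
\end{remark}

\subsection{Dimensional reduction for $\PP^2$}

Here $b_2=1$. Theorem \ref{thm:main} applies exactly when the differences $\ell_v-\ell_w$ are rational multiples of one real number, and in particular for all rational $\tau$. So, for every finite quiver and all rational parameters, the stable quiver bundles on $X$ of any fixed rank can be identified with $SL_3$-equivariant Mumford--Takemoto stable bundles on $X\times\PP^2$. Non-isomorphic ones remain non-isomorphic when the action is forgotten.

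\subsection{Dimensional reduction for $(\PP^1)^N$}

Here $b_2=N$. For $N\ge\max(2,|Q_0|-1)$, Theorem \ref{thm:main} applies to all real parameters. For instance, a holomorphic chain with $m\ge2$ arrows satisfies the vortex equations of \cite{AG1} exactly when an associated bundle on $X\times(\PP^1)^m$ is Hermitian--Einstein. For generic parameters, no flag manifold with smaller second Betti number admits a reduction.

More generally, any finite set of vertices of the quiver of a parabolic subgroup spans a subquiver without oriented cycles \cite[\S1.5]{AG2}. Relations only select a class of quiver bundles which is closed under taking subsheaves. So all the vortex equations of \cite{AG2}, for all values of their parameters, are governed in this way by the undeformed Hermitian--Einstein equation. When $\rk_\QQ\tau\le b_2(G/P)$ and $G/P\ne\PP^1$, one can keep the original manifold $X\times G/P$.

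\end{document}
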